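# The Braneworld Effective Theory as a Limit of Exact Five-Dimensional Solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the quasi-scalar-tensor theory of the Randall–Sundrum two-brane system approximates exact five-dimensional solutions. For branes carrying vacuum energy, every smooth solution of that theory lifts to a family of exact solutions over any compact region whose past misses part of a Cauchy surface. No symmetry, analyticity or weak field is assumed. The gradient expansion exists to all orders and is asymptotic to this family.

## 1. Introduction

Kanno and Soda [1] found that gravity in the two-brane model [2] reduces at low energies to a quasi-scalar-tensor theory with $\omega(\Psi)=3\Psi/2(1-\Psi)$; see also [3]. Kaluza–Klein corrections and the close-brane limit were studied later [4]. These derivations are formal: they presuppose a slowly varying five-dimensional solution. Kodama and Uzawa [5] argued that effective theories of other warped models have solutions which do not lift, and the reply of Arroja and Koyama [6] was again perturbative.

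On the rigorous side, Fournodavlos and Smulevici [7] proved local well-posedness of the vacuum Einstein equations with the umbilic boundary condition that a pure-tension brane imposes. Such local theory reaches times of the order of the AdS radius $l$, whereas the effective theory describes times $L\gg l$. Reall and Warnick [8] proved the validity of an effective theory for a scalar model in flat space. We know of no such theorem for the nonlinear dynamics of the two-brane system.

In this paper, we prove one for the full graviton–radion dynamics, with arbitrary vacuum energy on each brane. Dynamical brane matter is not covered. We construct the expansion to all orders, correct its initial data, and show that errors grow at most by a power of $L/l$. This strategy is classical in nonlinear geometric optics [9].

## 2. Low Energy Expansion

### 2.1 RS1 Model and Basic Equations

We set $l=1$, measure the brane coordinates in units of $L$, and put $\epsilon=l/L$. The branes $A$ and $B$ lie at $y=0$ and $y=1$. For

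$$G=N(x)^2dy^2+\epsilon^{-2}g_{\mu\nu}(x,y)dx^\mu dx^\nu,\qquad K^\mu{}_\nu=-\frac{g^{\mu\alpha}\partial_yg_{\alpha\nu}}{2N},$$

the Einstein equations $E\equiv\mathrm{Ric}(G)+4G=0$ read

$$N^{-1}\partial_yK^\mu{}_\nu-KK^\mu{}_\nu+\epsilon^2\big(R^\mu{}_\nu(g)-N^{-1}D^\mu D_\nu N\big)+4\delta^\mu_\nu=0,\tag{1}$$

$$K^2-K^\mu{}_\nu K^\nu{}_\mu-\epsilon^2R(g)-12=0,\qquad D_\nu K^\nu{}_\mu-D_\mu K=0.\tag{2}$$

Here $D$ is the connection of $g$. With tensions $\kappa^2\sigma_A=6+\epsilon^2\lambda_A$ and $\kappa^2\sigma_B=-6+\epsilon^2\lambda_B$, the junction conditions are

$$K^\mu{}_\nu=c_i\delta^\mu_\nu\ \text{ on brane } i,\qquad c_A=1+\frac{\epsilon^2\lambda_A}6,\quad c_B=1-\frac{\epsilon^2\lambda_B}6.\tag{3}$$

The constants $\lambda_i$ are arbitrary. The effective action of [1] is then proportional to

$$\int\!\sqrt{-h}\Big[\Psi R-\frac{\omega}{\Psi}(\nabla\Psi)^2-2\lambda_A-2(1-\Psi)^2\lambda_B\Big]=\int\!\sqrt{-h}\,(R(h)-2\lambda_A)-\int\!\sqrt{-f}\,(R(f)+2\lambda_B),\tag{4}$$

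where $f=\Omega^2h$ and $\Omega^2=1-\Psi$.

**Theorem.** *Let $(h,\Psi)$ be a smooth solution of (4), with $0<\Psi<1$, on a connected, orientable, globally hyperbolic spacetime. Let $\mathcal K$ be a compact set in the future of a smooth spacelike Cauchy surface $\Sigma_0$, such that $J^-(\mathcal K)$ does not contain all of $\Sigma_0$. Then there are smooth fields $g_n(x,y)$ and $N_n(x)$, with*

$$g_0=(1-\Psi)^yh,\qquad N_0=-\tfrac12\ln(1-\Psi),$$

*for which the following holds. For every $r\ge2$ and all sufficiently small $\epsilon$, there is a $C^r$ metric $G_\epsilon$ on a neighbourhood of $\mathcal K\times[0,1]$ that satisfies $\mathrm{Ric}=-4G_\epsilon$ and both junction conditions exactly. For every $p\geq 0$,*

$$\Big\|\epsilon^2G_\epsilon-\epsilon^2\Big(\sum_{n\le p}\epsilon^{2n}N_n\Big)^2dy^2-\sum_{n\le p}\epsilon^{2n}g_n\Big\|_{C^r(\mathcal K\times[0,1])}\le C_{p,r}\,\epsilon^{2p+2}.\tag{5}$$

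If $\Sigma_0$ is non-compact, every compact set in its future qualifies. In particular, $\mathcal K$ may have arbitrarily long duration.

### 2.2 Low Energy Expansion Scheme

Write $h=-\alpha^2dt^2+\gamma_t$ with $\Sigma_0=\{t=0\}$ [10], and choose $T$ with $\mathcal K\subset\{t<T\}$. If $\Sigma_0$ is non-compact, cut out a compact domain large enough to contain the future, up to time $T$, of a neighbourhood of $J^-(\mathcal K)\cap\Sigma_0$. Double this domain and extend $\alpha,\gamma_t,\Psi$ smoothly, keeping $0<\Psi<1$.

We may therefore work on $M=[0,T]\times\Sigma$, with $\Sigma$ closed, connected and orientable. There is a closed set $\Sigma_*\subset\Sigma$ with non-empty interior such that the effective equations hold on

$$U=M\setminus J^+(\Sigma_*)\supset\mathcal K .$$

We compute this $J^+$ with $\alpha$ slightly increased. Then $U$ contains the past of each of its points for every metric close to $h$.

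To *shrink* $U$ means to enlarge $\Sigma_*$ slightly while keeping $\mathcal K\subset U$. We then write $\zeta$ for a cutoff supported in the old $U$ and equal to one on the new $U$.

Since $\Sigma$ is parallelizable, $\partial_\mu$ may stand for $\partial_t$ and a global frame on $\Sigma$. We fix an integer $k\ge\max(8,r+3)$. The constants $C$ and exponents $m$ are independent of $\epsilon$ and may increase from line to line. For smooth fields, $O(\epsilon^n)$ includes all derivatives, and $O(\epsilon^\infty)$ means $O(\epsilon^n)$ for every $n$.

Put $K=\delta+\epsilon^2Y$. Equation (1) becomes

$$\partial_yg=-2Ng(\delta+\epsilon^2Y),\qquad N^{-1}\partial_yY=4Y+(\operatorname{tr}Y)(\delta+\epsilon^2Y)-\mathrm{Ric}(g)+N^{-1}DDN.\tag{6}$$

Take formal series $\mathsf h=h+\epsilon^2h_1+\cdots$ and $N=N_0+\epsilon^2N_1+\cdots$, and impose $g=\mathsf h$, $Y=\lambda_A\delta/6$ at $y=0$. Then (6) determines $g$ and $Y$ order by order, by quadratures that are local in $x$.

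By the Bianchi identity, the left sides of (2) obey a homogeneous linear system in $y$ with no negative powers of $\epsilon$. At $y=0$ they equal $-\epsilon^2\mathcal A$ and $0$, with $\mathcal A$ defined below. Only two conditions therefore remain:

$$\mathcal A\equiv R(\mathsf h)-4\lambda_A-\tfrac13\epsilon^2\lambda_A^2=0,\qquad \Pi\equiv[Y-\delta\operatorname{tr}Y]_{y=1}-\tfrac12\lambda_B\delta=0.\tag{7}$$

### 2.3 Solution to All Orders

At the lowest order, $g=z^{-2}h$ with $z=e^{Ny}$. The Schouten tensor $S=\frac12(\mathrm{Ric}-R\delta/6)$ of this metric obeys $\partial_yS=2NS+DDN$. Writing $Y=S+\chi$, we get $N^{-1}\partial_y\chi=4\chi+\delta\operatorname{tr}\chi$. Integration gives

$$2\Pi_0=\mathrm{Ein}(f)-\lambda_B\delta-\Omega^{-4}\big(\mathrm{Ein}(h)+\lambda_A\delta\big)+\tfrac14(\Omega^{-8}-\Omega^{-4})\mathcal A_0\,\delta .$$

Each Einstein tensor has an index raised with its own metric. Thus $\mathcal A_0=\Pi_0=0$ are the equations of (4), as found in [1]. Primes will denote linearization at the given solution.

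**Lemma 1.** *If $\Theta$ is a smooth symmetric tensor on $M$ with $\operatorname{div}_f\Theta=0$ on $U$, then $\mathcal A_0'=0$, $\Pi_0'=\Theta$ has a smooth solution on $U$ which extends smoothly to $M$.*

*Proof.* These are the linearized equations of (4), with a source proportional to $\int\sqrt{-f}\,\Theta^{\mu\nu}\delta f_{\mu\nu}$ added to the action. The source is gauge invariant on $U$.

In the variables $g_E=\Psi h$ and $\Omega=\tanh(\varphi/\sqrt6)$, the Lagrangian is $R(g_E)-(\nabla\varphi)^2-2V(\varphi)$ for a smooth $V$. In de Donder gauge we obtain a linear wave system on $M$. The gauge condition propagates in $U$ provided the linearized constraints hold on $\Sigma\setminus\Sigma_*$.

Leave the scalar data unperturbed. The linearized constraint operator on $\Sigma$ is underdetermined elliptic, so its range is the orthogonal complement of the finite-dimensional kernel of its adjoint. This kernel consists of solutions of equations of Killing type, which prolong to a closed first-order linear system. An element vanishing on an open set therefore vanishes identically. Hence we can make the source orthogonal to the kernel by changing it inside $\Sigma_*$ alone. ∎

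The vacuum version of this argument appears in [11].

Suppose now that $\mathcal A$ and $\Pi$ are $O(\epsilon^{2n})$ on $U$, with $n\ge1$. Adding $\epsilon^{2n}(h_n,N_n)$ changes their coefficients of $\epsilon^{2n}$ by $\mathcal A_0'$ and $\Pi_0'$.

First take $h_n=2wh$, for which $\mathcal A_0'=-6\Box w-2Rw$. Solving a wave equation for $w$ makes $\mathcal A=O(\epsilon^{2n+2})$. Both constraints (2) are then $O(\epsilon^{2n+4})$ on $U\times[0,1]$.

At $y=1$ the second constraint equals $\epsilon^2D_\nu\Pi^\nu{}_\mu$. The coefficient of $\epsilon^{2n}$ in $\Pi$ is therefore $f$-divergence free. Lemma 1 removes it without changing $\mathcal A$ at this order. By induction, we have a formal solution on $U$ whose coefficients $g_n,N_n$ are smooth on all of $M\times[0,1]$.

## 3. Background Geometry

### 3.1 An Approximate Solution

**Lemma 2.** *After shrinking $U$, there is a metric $\bar G=N^2dy^2+\epsilon^{-2}g$ on $M\times[0,1]$, with $N$ and $g$ smooth in $\epsilon^2$, such that:*

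1. *$K=\delta+O(\epsilon^2)$ everywhere, and (3) holds exactly on both branes;*
2. *over $U$, the Taylor series of $(g,N)$ in $\epsilon^2$ is the formal solution, and $E(\bar G)=O(\epsilon^\infty)$;*
3. *over $U$, all derivatives of $E(\bar G)$ of order at most $k$ vanish on both branes.*

*Proof.* Borel's lemma gives $(g,N)$ with the required Taylor series. Let $h_i$ be the value of $g$ on brane $i$, and put $\rho_i=12(c_i^2-1)/\epsilon^2$. By (2) and (3), $R(h_i)-\rho_i=O(\epsilon^\infty)$ on $U$. Shrink $U$ and solve

$$-6\Box_{h_i}w_i+R(h_i)w_i-\rho_iw_i^3=(1-\zeta)\big(R(h_i)-\rho_i\big),$$

with $w_i=1$ and $\partial_tw_i=0$ at $t=0$. The constant $1$ solves this semilinear wave equation up to $O(\epsilon^\infty)$. For small $\epsilon$ the solution thus exists on $M$, depends smoothly on $\epsilon^2$, and equals $1+O(\epsilon^\infty)$. On the new $U$ we have $R(w_i^2h_i)=\rho_i$ exactly.

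Equation (1), with initial values $g=w_i^2h_i$ and $K=c_i\delta$, determines a Taylor polynomial in $y$ of degree $k+2$ at brane $i$. Using a cutoff in $y$, replace the corresponding Taylor polynomial of $g$ by this one. The change is $O(\epsilon^2)$ everywhere and $O(\epsilon^\infty)$ over $U$.

Now (1) holds to order $k$ at the branes, and (2) holds on the branes over $U$. The Bianchi identity extends (2) to the same order. ∎

### 3.2 Orthonormal Frame

Choose a $g$-orthonormal frame $\hat e_a$ ($a=0,\dots,3$), smooth in $\epsilon^2$, with $\partial_y\hat e_a=NK_a{}^b\hat e_b$. Then $e_a=\epsilon\hat e_a$ and $e_5=n=N^{-1}\partial_y$ are orthonormal for $\bar G$. With $\phi_a=\hat e_a\ln N$, the connection of $\bar G$ is

$$\begin{aligned}\nabla_ae_b&=\epsilon\,\hat\omega_{ab}{}^ce_c+K_{ab}e_5,&\nabla_ae_5&=-K_a{}^be_b,\\ \nabla_5e_a&=\epsilon\phi_ae_5,&\nabla_5e_5&=-\epsilon\phi^ae_a,\end{aligned}\tag{8}$$

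where $\hat\omega$ is the connection of $g$.

Let $\mathcal W$ be the Riemann tensor of $\bar G$ minus the tensor of constant curvature $-1$. The Gauss, Codazzi and Ricci equations give

$$\mathcal W_{abcd},\ \mathcal W_{5a5b}=O(\epsilon^2),\qquad \mathcal W_{5abc}=O(\epsilon^3).\tag{9}$$

The replacement $\epsilon\to-\epsilon$ leaves $\bar G$ unchanged and reverses each $e_a$. Hence every frame coefficient of a covariant operator is even or odd in $\epsilon$ according to its number of four-dimensional indices. We call this property *parity*.

## 4. Exact Holographic Gravity

### 4.1 Initial Data

Let $\mathcal S=\{t=0\}\times\Sigma\times[0,1]$, and let $d_0=(\gamma,\varkappa)$ be the metric and second fundamental form that $\bar G$ induces on it. The constraint map is

$$\Phi(\gamma,\varkappa)=\big(R(\gamma)+(\operatorname{tr}\varkappa)^2-|\varkappa|^2+12,\ \operatorname{div}\varkappa-d\operatorname{tr}\varkappa\big).$$

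We need corrections that vanish to high order at the branes. As in gluing constructions [12], we obtain them by estimating the adjoint of the linearization. Its finite-type structure is used in the spirit of [13]. The additional point here is the dependence on $\epsilon$.

Let $H^j_0$ be the closure of $C_c^\infty(\operatorname{int}\mathcal S)$ in $H^j$, defined with a fixed metric. Let $\|\cdot\|_{-j}$ be the dual norm. We use the Nečas inequality [14], valid for every $j\geq0$:

$$\|F\|_{-j}\le C\big(\|dF\|_{-j-1}+\|F\|_{-j-1}\big).\tag{10}$$

**Lemma 3.** *After shrinking $U$, there is a correction $\delta d$ of norm $O(\epsilon^\infty)$ in $H^k_0\times H_0^{k-1}$ such that $\Phi(d_0+\delta d)=0$ over $\Sigma\setminus\Sigma_*$.*

*Proof.* Let $P=\Phi'(d_0)$. Its adjoint acts on a spacetime vector $\xi$ given along $\mathcal S$. It has a second-order component $P_1^*\xi$ and a first-order component $P_2^*\xi$, dual to $\delta\gamma$ and $\delta\varkappa$. Choose a cutoff $\beta$ on $\Sigma$, equal to one near $\Sigma_*$ and supported in a slightly larger set. We claim that

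$$\|\xi\|_{2-k}\le C\epsilon^{-m}\big(\|P_1^*\xi\|_{-k}+\|P_2^*\xi\|_{1-k}+\|\beta\xi\|_{2-k}\big).\tag{11}$$

By density, we may take $\xi$ smooth.

*Prolongation.* Let $\nu$ be the unit normal of $\mathcal S$. Extend $\xi$ so that $\pi=\mathcal L_\xi\bar G$ satisfies $\pi(\nu,\cdot)=0$ on $\mathcal S$. On $\mathcal S$, the tensor $F_{IJ}=\nabla_{[I}\xi_{J]}$ is then determined by $\xi$ and its first tangential derivatives. For $X$ tangent to $\mathcal S$,

$$\nabla_X\xi_I-F_{XI}=\tfrac12\pi_{XI},\qquad \nabla_XF_{IJ}-R_{JIX}{}^L\xi_L=\nabla_{[I}\pi_{J]X}.\tag{12}$$

The right sides involve only $\pi$, its tangential derivatives, and the tangential components of $\nabla_\nu\pi$. They are therefore determined by the variations $\delta_\xi\gamma$, $d\,\delta_\xi\gamma$ and $\delta_\xi\varkappa$ under the flow of $\xi$.

The Hamiltonian form of the ADM equations [15] expresses $\delta_\xi\gamma$ algebraically by $P_2^*\xi$. It expresses $\delta_\xi\varkappa$ algebraically by $P_1^*\xi$, $P_2^*\xi$ and $E(\bar G)\xi$. Thus the right sides of (12) are linear combinations of

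$$P_1^*\xi,\qquad P_2^*\xi,\qquad dP_2^*\xi,\qquad E(\bar G)\xi,$$

with coefficients that are $O(\epsilon^{-m})$.

*Rescaling.* The left sides of (12) define the Killing transport connection $\mathcal D$ on pairs $(\xi,F)$. Its curvature term is

$$R_{JIX}{}^L\xi_L=\bar G_{XI}\xi_J-\bar G_{XJ}\xi_I+\mathcal W_{JIX}{}^L\xi_L .$$

Put $\theta_a=F_{a5}-\xi_a$, and let $\hat D_c$ be the derivative $D$ along $\hat e_c$. By (8) and (9), the equations of parallel transport are

$$\begin{aligned}
\epsilon\hat D_c\xi_b&=K_{cb}\xi_5+F_{cb},& e_5\xi_a&=-\xi_a-\theta_a+\epsilon\phi_a\xi_5,\\
\epsilon\hat D_c\xi_5&=\theta_c+O(\epsilon^2)\xi_d,& e_5\xi_5&=-\epsilon\phi^a\xi_a,\\
\epsilon\hat D_cF_{ab}&=K_{cb}\theta_a-K_{ca}\theta_b+O(\epsilon^2)(\xi_d,\xi_5),& e_5F_{ab}&=O(\epsilon)(\xi_d,\theta_d),\\
\epsilon\hat D_c\theta_b&=O(\epsilon^2)(\xi_5,F_{de})+O(\epsilon^3)\xi_d,& e_5\theta_a&=\theta_a+O(\epsilon)(\xi_5,F_{de})+O(\epsilon^2)\xi_d.
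\end{aligned}$$

In the variables

$$\Xi=(\epsilon\xi_a,\ \xi_5,\ F_{ab},\ \epsilon^{-1}\theta_a),$$

all connection coefficients along $\hat e_c$ and $\partial_y$ are therefore $O(1)$.

*The estimate.* Let $\beta_0\not\equiv0$ be a cutoff supported where $\beta=1$. Uniformly in $\epsilon$,

$$\|\Xi\|_{1-k}\le C\big(\|\mathcal D\Xi\|_{-k}+\|\beta_0\Xi\|_{1-k}\big).\tag{13}$$

Otherwise there is a sequence of unit norm for which the right side tends to zero. Along a subsequence, the connection coefficients converge smoothly and $\Xi$ converges in $H^{-k}$. By (10), $\Xi$ then converges in $H^{1-k}$. The limit is a nonzero parallel section that vanishes on an open set. This is impossible because $\mathcal S$ is connected.

Now insert (12) into (13). We have $\|\beta_0\Xi\|_{1-k}\le C\epsilon^{-m}\|\beta\xi\|_{2-k}$ and $E\xi=E\beta\xi+O(\epsilon^\infty)\xi$. The first equation of (12) also bounds $\|d\xi\|_{1-k}$. Applying (10) once more and absorbing the $O(\epsilon^\infty)$ term gives (11).

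By duality, the map

$$(\delta d,w)\mapsto P\,\delta d+\beta w,\qquad H_0^k\times H_0^{k-1}\times H_0^{k-2}\to H_0^{k-2},$$

has a right inverse of norm at most $C\epsilon^{-m}$. Consider the equation

$$\Phi(d_0+\delta d)-\Phi(d_0)+\beta w=-(1-\beta)\Phi(d_0).$$

By Lemma 2, its right side is $O(\epsilon^\infty)$ in $H_0^{k-2}$. The second derivative of $\Phi$ is bounded by $C\epsilon^{-m}$ on a ball of radius $\epsilon^m$. The contraction principle gives a solution of size $O(\epsilon^\infty)$, and the constraints hold wherever $\beta=0$. ∎

### 4.2 Bulk Equations

Write $G=\bar G+u$ and define

$$H_I=G^{JL}\big(\nabla_Ju_{LI}-\tfrac12\nabla_Iu_{JL}\big)+\Lambda_I,\qquad \Lambda_I=2n^Ju_{IJ}-n_I\operatorname{tr}_{\bar G}u,$$

$$\mathcal R(G)_{IJ}=E(G)_{IJ}-\nabla^G_{(I}H_{J)}+2n_{(I}H_{J)}.$$

On the static background, the linearization of $H=0$ is the 't Hooft–Feynman gauge of Lim et al. [16]. Their diagonalization of the mass operator is what we use below.

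Shrink $U$ once more. We shall solve

$$\mathcal R(G)=(1-\zeta)E(\bar G)\tag{14}$$

with the boundary conditions (3), $u_{a5}=0$ and $H_5=0$. Conditions of this type were introduced in [7]. The principal part of (14) is $-\frac12G^{IJ}\partial_I\partial_Ju$. Its value at $u=0$ differs from the right side by $\zeta E(\bar G)=O(\epsilon^\infty)$.

We first linearize, regarding $e_a$ and $e_5$ as the basic derivatives and setting $\epsilon=0$ in their coefficients. Put

$$v_a=u_{a5},\qquad s=u_{55},\qquad \tau=\eta^{ab}u_{ab},\qquad \Box_0=e_5^2-4e_5+e^ae_a .$$

The linearized Ricci tensor, together with (9), gives

$$-2\mathcal R'_{IJ}=\Box u_{IJ}+2u_{IJ}-2\bar G_{IJ}(\tau+s)+2\nabla_{(I}\Lambda_{J)}-4n_{(I}H_{J)}.$$

From (8) we find

$$\begin{aligned}
(\Box u)_{ab}&=\Box_0u_{ab}-4e_{(a}v_{b)}+2\eta_{ab}s-2u_{ab},&2\nabla_{(a}\Lambda_{b)}&=4e_{(a}v_{b)}-2\eta_{ab}(s-\tau),\\
(\Box u)_{a5}&=\Box_0v_a+2e^bu_{ab}-2e_as-7v_a,&2\nabla_{(a}\Lambda_{5)}&=e_a(s-\tau)+2(e_5+1)v_a,\\
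(\Box u)_{55}&=\Box_0s+4e^av_a-8s+2\tau,&2\nabla_5\Lambda_5&=2e_5(s-\tau),\\
H_a&=e^bu_{ab}+(e_5-3)v_a-\tfrac12e_a(\tau+s),&H_5&=e^av_a+\tfrac12e_5(s-\tau)-3s.
\end{aligned}$$

The $ab$, $a5$ and $55$ components of $-2\mathcal R'$ are thus

$$\Box_0u_{ab}-2\eta_{ab}s,\qquad(\Box_0+3)v_a,\qquad(\Box_0+4)s .$$

With $z=e^{Ny}$, introduce

$$V=\big(u_{ab}+\tfrac12\eta_{ab}s,\ \ z^{-1}v_a,\ \ z^{-2}s\big).$$

The operator on $V$ is diagonal and equals $e_5^2-je_5+e^ae_a$, with $j=4,2,0$ respectively. We call the first and third entries *even* and the second *odd*.

On a brane, where $v=0$, condition (3) reads exactly

$$e_5u_{ab}=2c_i\big(1-\sqrt{1+s}\big)(\eta_{ab}+u_{ab}).$$

The condition $H_5=0$ then determines $e_5s$ algebraically. At linear order and $\epsilon=0$, these two conditions are $e_5u_{ab}=-\eta_{ab}s$ and $e_5s=2s$. This says $\partial_yV^{\rm even}=0$. The exact conditions therefore have the form

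$$\partial_yV^{\rm even}=\mathcal F_i(x,\epsilon^2,V^{\rm even}),\qquad \mathcal F_i|_{V=0}=0,\qquad\partial_V\mathcal F_i|_{V=0}=O(\epsilon^2).$$

We make them linear and homogeneous by the local change of variables

$$W^{\rm odd}=V^{\rm odd},\qquad W^{\rm even}=V^{\rm even}-y(1-y)^2\mathcal F_A-y^2(y-1)\mathcal F_B .$$

Its linear part is the identity plus $O(\epsilon^2)$, and it preserves parity.

Now restore $\epsilon$ and divide the equation by $\epsilon^2$. Equation (14) becomes

$$(\mathcal L+q^{IJ}\partial_I\partial_J)W=Q(W,\partial W)+F,\qquad \partial_yW^{\rm even}=0=W^{\rm odd}\ \text{ at }y=0,1,\tag{15}$$

where

$$\mathcal L=g^{\mu\nu}\partial_\mu\partial_\nu+\frac{z^j\partial_y\,z^{-j}\partial_y}{\epsilon^2N^2}+A^\mu\partial_\mu+\epsilon^{-1}A^y\partial_y+A_0+\epsilon^{-1}A_1 .\tag{16}$$

The terms have the following properties.

- All the matrices $A$ are $O(1)$. Indeed, before the division, the departures from the diagonal operator were $O(\epsilon)$ multiples of $\epsilon\partial_\mu$, $\partial_y$ and $1$.
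- By parity, $A_1$ only couples even components to odd ones and conversely.
- The coefficients $q^{IJ}=\epsilon^{-2}(G^{IJ}-\bar G^{IJ})$ vanish at $W=0$, and $q^{\mu y}=0$ on the branes.
- The function $Q$ is at least quadratic. Both $q$ and $Q$ have coefficients that are $O(\epsilon^{-m})$.
- The source $F$ is $O(\epsilon^\infty)$ and vanishes to order $k$ on the branes.

### 4.3 Energy Estimate

Treating the singular terms of (16) as perturbations would give exponential growth in a negative power of $\epsilon$. Parity prevents this. Define

$$\mathcal E[W]=\|\partial_\mu W\|_{L^2}^2+\epsilon^{-2}\|\partial_yW\|_{L^2}^2+\|W\|^2_{L^2},\qquad |||W|||_i=\sum_{a\le i}\|\partial_t^aW\|_{H^{i-a}},$$

where all norms are taken on a slice of constant $t$. Put $\mathcal L_q=\mathcal L+q^{IJ}\partial_I\partial_J$.

**Lemma 4.** *Suppose that $q$ is small in $C^1$, that $q^{\mu y}=0$ on the branes, and that $W$ obeys the boundary conditions (15). Then, for $t\le T$,*

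$$\mathcal E[W](t)^{1/2}\le C\,\mathcal E[W](0)^{1/2}+C\int_0^t\|\mathcal L_qW\|_{L^2}\,dt',\tag{17}$$

$$\sup_{[0,t]}|||W|||_k\le C\epsilon^{-m}\Big(|||W(0)|||_k+\sup_{[0,t]}\big(|||\mathcal L_qW|||_{k-1}+|||q|||_k\,|||W|||_k\big)\Big).\tag{18}$$

*Proof.* Multiply each component of $\mathcal L_qW$ by $-2z^{-j}\partial_tW$ and integrate over the slice. The boundary terms vanish. The first two terms of (16), together with the $q$ term, give the time derivative of a positive quadratic form, plus terms bounded by $C\mathcal E$. This form is uniformly equivalent to the first two terms of $\mathcal E$.

The Dirichlet condition gives

$$\epsilon^{-1}\|W^{\rm odd}\|_{L^2}\le\epsilon^{-1}\|\partial_yW^{\rm odd}\|_{L^2}\le\mathcal E^{1/2}.\tag{19}$$

Hence every remaining term is bounded by $C\mathcal E$, except for a multiple of

$$\epsilon^{-1}\!\int z^{-2}A_1W^{\rm even}\!\cdot\partial_tW^{\rm odd}=\frac{d}{dt}\Big[\epsilon^{-1}\!\int z^{-2}A_1W^{\rm even}\!\cdot W^{\rm odd}\Big]-\epsilon^{-1}\!\int\partial_t\big(z^{-2}A_1W^{\rm even}\big)\cdot W^{\rm odd}.$$

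By (19), the last term is bounded by $C\mathcal E$. The bracket is bounded by $C\|W\|_{L^2}\,\epsilon^{-1}\|\partial_yW\|_{L^2}$. We include the bracket in the energy and add $C_0\|W\|_{L^2}^2$, with $C_0$ large but independent of $\epsilon$. The result is equivalent to $\mathcal E$, and Gronwall's inequality gives (17).

For (18), let $Z^i$ denote any product of $i\le k-1$ of the fields $\partial_\mu$. It preserves the boundary conditions. Put $\mathcal E_i=\sum\mathcal E[Z^iW]$, summed over these products, and

$$\mathcal N=|||\mathcal L_qW|||_{k-1}+|||q|||_k\,|||W|||_k .$$

Sobolev product estimates give

$$|||\mathcal LW|||_{k-2}+\|[q^{IJ}\partial_I\partial_J,Z^i]W\|_{L^2}\le C\mathcal N .$$

Solving (16) for $\epsilon^{-2}\partial_y^2W$ and differentiating, we obtain, for $i\geq1$,

$$\epsilon^{-2}\|\partial_y^2Z^{i-1}W\|_{L^2}\le C\mathcal E_i^{1/2}+C\epsilon^{-m}\big(|||W|||_i+\mathcal N\big).\tag{20}$$

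Repeating this to remove further $y$-derivatives gives

$$|||W|||_{i+1}\le C\epsilon^{-m}\big(\mathcal E_i^{1/2}+|||W|||_i+\mathcal N\big).\tag{21}$$

The only terms of order $i+1$ in $[\mathcal L,Z^i]W$ are bounded multiples of $\partial_\mu\partial_\nu Z^{i-1}W$ and $\epsilon^{-2}\partial_y^2Z^{i-1}W$. Thus $\|\mathcal L_qZ^iW\|_{L^2}$ is bounded by the right side of (20).

The coefficient of $\mathcal E_i^{1/2}$ there is independent of $\epsilon$. Applying (17) to $Z^iW$, then Gronwall's inequality and (21), we get

$$\sup|||W|||_{i+1}\le C\epsilon^{-m}\big(|||W(0)|||_k+\sup|||W|||_i+\sup\mathcal N\big).$$

At the top order, this is justified by the usual regularization. Induction on $i$, starting from (17), proves (18). ∎

### 4.4 Bulk Geometry

Take the data of Lemma 3, with the lapse and shift of $\bar G$ on $\mathcal S$. Fix $\partial_tG_{tI}$ by requiring $H=0$ there. Then $(W,\partial_tW)$ is initially $O(\epsilon^\infty)$ in $H_0^k\times H_0^{k-1}$.

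Since $F$ vanishes to order $k$ on the branes, (15) shows successively that $\partial_t^aW(0)$ is $O(\epsilon^\infty)$ in $H_0^{k-a}$ for all $a\le k$. In particular, the compatibility conditions at the corners hold.

For fixed $\epsilon$, we use the standard local theory of quasilinear wave systems with Dirichlet and Neumann conditions; see [7, 17]. Compatible data determine a unique solution with $|||W|||_k$ finite and continuous in time. The solution continues as long as this norm stays bounded and $G$ stays close to $\bar G$.

Let $X(t)=\sup_{[0,t]}|||W|||_k$. As long as $X\le\epsilon^{m}$, with $m$ large, Lemma 4 applies and gives

$$X\le O(\epsilon^\infty)+C\epsilon^{-m}X^2 .$$

By continuity, the solution exists on all of $[0,T]$ for small $\epsilon$, and $X(T)=O(\epsilon^\infty)$. Sobolev embedding gives

$$\|G-\bar G\|_{C^r}=O(\epsilon^\infty).\tag{22}$$

It remains to remove the gauge terms, for which we follow [7]. Over $U$, where $\zeta=1$, equation (14) says

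$$E(G)_{IJ}=\nabla^G_{(I}H_{J)}-2n_{(I}H_{J)}.\tag{23}$$

The Bianchi identity turns this into a homogeneous linear wave system for $H$. Initially $H=0$ by construction. The constraints and (23) then give $\partial_tH=0$ initially as well.

On the branes, $H_y=0$ is one of our boundary conditions. Since (3) holds with constant $c_i$, the Codazzi equation gives $E(G)_{\mu y}=0$ there. By (23), this is a homogeneous Robin condition $\partial_yH_\mu=c_\mu{}^\nu H_\nu$.

Causal curves of $G$ project into the widened cones of Section 2.2, so $U\times[0,1]$ contains its own past. Uniqueness in the domain of dependence gives $H=0$ there, and hence $E(G)=0$.

Thus $G_\epsilon=G$ solves the Einstein equations and both junction conditions exactly. Estimate (5) follows from (22) and Lemma 2. This proves the theorem. ∎

## 5. Conclusion

We have proved that, for branes carrying vacuum energy, solutions of the quasi-scalar-tensor theory are limits of exact two-brane spacetimes. In units of $L$, the induced metrics of these spacetimes are

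$$h_A=h+O(l^2/L^2),\qquad h_B=(1-\Psi)h+O(l^2/L^2)$$

in $C^r$. The brane separation is $-\frac l2\ln(1-\Psi)+O(l^3/L^2)$.

The rate cannot be improved in general, because the Gauss equation forces $R(h_A)=4\lambda_A+\epsilon^2\lambda_A^2/3$. Each further order of the gradient expansion reduces the error by a factor $(l/L)^2$, up to a constant.

The constants are not uniform as $\Psi\to0$ or $\Psi\to1$, and we do not claim that the series converges. Dynamical brane matter would put derivatives of the matter fields into the boundary conditions (15). Lemma 4 does not control the resulting boundary terms, so that case needs a further estimate.
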